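\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\cO{\mathcal{O}}
\def\cL{\mathcal{L}}
\def\db{\bar\partial}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\fm{\mathfrak{m}}
\def\sM{\mathsf{M}}
\def\sm{\mathsf{m}}
\def\sB{\mathsf{B}}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A criterion for Chow stability of the Projectivisation of Semistable Bundles}
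\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E$ be a Mumford semistable bundle with locally free Jordan-H\"older quotients, over a base with constant scalar curvature and discrete automorphism group. We determine when $\PP(E)$ is Chow stable, polystable or semistable for the polarisations $\cO(m)\otimes L^k$ with $k\gg0$. The condition is numerical and differs from Gieseker stability, which corrects a theorem of Keller and Ross. We also show that the criterion becomes false if the quotients are not locally free.
\end{abstract}

\section{Introduction}

If the base is stable and the fibres are small, Chow stability of a projective bundle $\pi\colon\PP(E)\to B$ should be governed by some stability condition on $E$. The goal of this note is to find that condition. Throughout, $(B,L)$ is a polarised manifold such that $c_1(L)$ contains a constant scalar curvature K\"ahler (cscK) metric and $\Aut(B,L)/\CC^*$ is discrete. The bundle $E$ has rank at least $2$, and
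$$\cL_{m,k}:=\cO_{\PP(E)}(m)\otimes\pi^*L^k,\qquad \cL_k:=\cL_{1,k}.$$

I.\ Morrison \cite{M} proved Chow stability for stable bundles of rank $2$ over a curve, and A.\ Della Vedova and F.\ Zuddas \cite{DZ} settled the asymptotic problem over curves of genus at least $2$. In all dimensions, R.\ Seyyedali showed that $(\PP(E),\cL_{m,k})$ is Chow stable for $k\gg0$ if $E$ is Mumford stable, first for $m=1$ \cite{S1} and then for each fixed $m$ \cite{S2}. J.\ Keller and J.\ Ross \cite[Theorem 1]{KR} state that for $m=1$ it is enough that $E$ be Gieseker stable with a Jordan-H\"older filtration by subbundles. We shall see that this statement is not correct.

For cscK metrics the stable case is due to Y.-J.\ Hong \cite{H}. A.\ Ortu and L.M.\ Sektnan \cite{OS} found a necessary and sufficient condition when $E$ is simple and has a Jordan-H\"older filtration by subbundles. By S.K.\ Donaldson's theorem \cite{D1} their condition gives Chow stability of $\cL_k^m$ once $m$ is large in terms of $k$, but it gives no information for a fixed $m$.\smallskip

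We treat every fixed $m$. For a subsheaf $F\subset E$ let $F^jS^{m-j}E$ be the image of $F^{\otimes j}\otimes S^{m-j}E$ in $S^mE$, and put
\begin{align*}
w_F(m,k)&=\frac{\sum_{j=1}^m\chi(F^jS^{m-j}E\otimes L^k)}{\chi(S^mE\otimes L^k)},\\
\Ch_{m,k}(F)&=\lim_{p\to\infty}\frac{w_F(pm,pk)}{p}-w_F(m,k).
\end{align*}
Let $\mathcal S(E)$ be the set of subbundles $0\neq F\neq E$ with the same slope as $E$.

\begin{theorem}\label{main}
Suppose that $E$ is Mumford semistable and has a Jordan-H\"older filtration by subbundles. For each $m\ge1$ there is a $k_0$ such that, for $k\ge k_0$, the pair $(\PP(E),\cL_{m,k})$ is
\begin{enumerate}
\item[(i)] Chow semistable if and only if $\Ch_{m,k}(F)\ge0$ for all $F\in\mathcal S(E)$;
\item[(ii)] Chow stable if and only if $\Ch_{m,k}(F)>0$ for all $F\in\mathcal S(E)$;
\item[(iii)] Chow polystable if and only if $\Ch_{m,k}(F)\ge0$ for all $F\in\mathcal S(E)$, with equality only when $F$ is a direct summand.
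\end{enumerate}
\end{theorem}

Only finitely many inequalities occur here, and each is computed by Riemann-Roch. When $E$ is Mumford stable there are none, and we recover \cite{S1,S2}. The first interesting case is the following.

\begin{theorem}\label{surface}
Let $B$ be a surface, let $0\to F\to E\to G\to0$ be a non-split extension of line bundles of equal degree, and set
$$\Delta_m=\big(c_1(G)-c_1(F)\big)\cdot\big(2m\,c_1(E)+(m+2)c_1(B)\big).$$
For $k\gg0$ the pair $(\PP(E),\cL_{m,k})$ is Chow stable if $\Delta_m>0$ and Chow unstable if $\Delta_m<0$, while $E$ is Gieseker stable if and only if $\Delta_2>0$.

For every $M\ge1$ there are examples with $\Delta_m>0$ for $m\le M$ and $\Delta_m<0$ for $m>M$, and examples with the opposite signs. In particular Gieseker stability is neither sufficient nor necessary for Chow stability of $(\PP(E),\cL_k)$ with $k\gg0$.
\end{theorem}

One would like Theorem \ref{main} to hold for all bundles, with subsheaves in place of subbundles. It does not.

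\begin{theorem}\label{singular}
There is a Gieseker stable bundle $E$ of rank $2$, over a product of two curves of genus at least $2$, such that
\begin{enumerate}
\item[(i)] each subsheaf $F\subset E$ of rank $1$ has $\inf_{m\ge1}\Ch_{m,mk}(F)>0$ for $k\gg0$;
\item[(ii)] for $k\gg0$ the pair $(\PP(E),\cL_k^m)$ is Chow unstable for every $m\ge1$, and $(\PP(E),\cL_k)$ is K-unstable.
\end{enumerate}
\end{theorem}

The Futaki invariant of a subsheaf is a positive multiple of $\lim_m\Ch_{m,mk}(F)$. So Theorem \ref{singular} also bears on the expectation in \cite[Section 1]{OS} that their result survives without local freeness: subsheaves of intermediate rank do not suffice to test for cscK metrics either. We do not give a replacement criterion for such bundles, and we do not prove that $k_0/m$ in Theorem \ref{main} can be bounded independently of $m$.\smallskip

The construction of balanced metrics follows the scheme of Donaldson \cite{D1}, D.H.\ Phong and J.\ Sturm \cite{PS} and Seyyedali \cite{S1,S2}. We carry it out on a family of deformations of the graded bundle of $E$, modulo a finite dimensional obstruction. Reductions of this kind were used for differential equations in \cite{DMS,CT,OS,De}, where the obstruction is removed by moment map methods. We remove it with a degree argument, modelled on the perturbed equation of K.\ Uhlenbeck and S.T.\ Yau \cite{UY}. The degenerations defined by subsheaves come from Ross-Thomas \cite{RT}. Theorem \ref{singular} exploits the principle of D.\ Mumford \cite{Mum} and Y.\ Odaka \cite{O} that bad singularities destabilise, here applied to the central fibre of such a degeneration.\\

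\noindent{\bf Conventions}: Projective spaces and bundles parametrise hyperplanes. We write $b=\dim B$, $r=\mathrm{rk}\,E$, $n=b+r-1$, $W=S^mE$ and $d=\mathrm{rk}\,W$. An endomorphism of $E$ acts on $W$ as a derivation, which we denote by the same letter. In Sections \ref{prelim} and \ref{construction} the integer $m$ is fixed, $k$ is large, $\Ch=\Ch_{m,k}$, and $E$ is as in Theorem \ref{main}.

\section{Preliminaries}\label{prelim}

\subsection{Deformations of the graded bundle}

Let $Q_1,\dots,Q_l$ be the Jordan-H\"older quotients of $E$, which are Mumford stable bundles of the same slope, and let $E_0=\bigoplus Q_i$. Let $\mathcal C$ be the category of successive extensions of copies of the $Q_i$. A non-zero map $Q_i\to Q_j$ is an isomorphism. By induction on length, $\mathcal C$ is therefore closed under kernels and cokernels. It also contains every subbundle $F$ of the same slope of one of its objects. Indeed $F$ contains a stable reflexive subsheaf of that slope, which must map isomorphically to some $Q_i$; divide by it and repeat.

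Fix a metric $h_L$ on $L$ such that $\omega=c_1(h_L)$ is cscK, and a Hermitian-Einstein metric $h$ on $E_0$ \cite{UY}. The algebra $\fg=H^0(\End E_0)$ consists of the parallel endomorphisms. Let $\Gamma$ be its group of units and $\fh$ the space of its trace-free hermitian elements. We give $\fg$ the inner product $\langle\xi,\eta\rangle=d^{-1}\Tr_W(\xi\eta^*)$.

Write $\db_E=\db_0+\alpha$ with $\alpha$ strictly upper triangular. If $u$ lies on the $j$-th superdiagonal, the gauge transformation $\Id+u$ changes that superdiagonal of $\alpha$ by $\db_0u$ and leaves the previous ones alone. So we may assume $\db_0^*\alpha=0$. The orbit of $\alpha$ under conjugation by $\Gamma$ spans a finite dimensional space of $\db_0^*$-closed forms, on which $|\cdot|$ denotes the $L^2$ norm. Let $Y$ be the closure of this orbit.

Each $y\in Y$ defines a holomorphic bundle $E_y$ with operator $\db_y=\db_0+y$, and we put $W_y=S^mE_y$. Since $\alpha$ is strictly triangular, $0\in Y$ and $Y$ lies in the null cone of the representation. By the Hilbert-Mumford theorem each $E_y$ thus belongs to $\mathcal C$ and has graded bundle $E_0$. Define the moment map $\Psi(y)\in\fh$ by
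$$2\langle\Psi(y),\xi\rangle=\frac{d}{d\tau}\Big|_{\tau=0}|e^{-\tau\xi}ye^{\tau\xi}|^2=-2([\xi,y],y)_{L^2}\qquad(\xi\in\fh).$$
Its zeros have closed orbits \cite{KN}, so the origin is its only zero in the null cone. By homogeneity there is a $c_0>0$ with
\begin{equation}\label{null}
|\Psi(y)|\ge c_0|y|^2\qquad(y\in Y).
\end{equation}

Let $\xi\in\fh$ have eigenvalues $\lambda_1>\lambda_2>\cdots$, and let $F_i$ be the sum of its first $i$ eigenbundles. We call $\xi$ \emph{compatible} with $y$ if $e^{-\tau\xi}ye^{\tau\xi}$ is bounded for $\tau\ge0$. This says exactly that the $F_i$ are holomorphic subbundles of $E_y$.

For $\xi\in\fg$ and $V_p=H^0(S^{pm}E_0\otimes L^{pk})$ set
$$\theta(\xi)=\lim_{p\to\infty}\frac{\Tr(\xi|V_p)}{p\dim V_p}-\frac{\Tr(\xi|V_1)}{\dim V_1}.$$
This is linear, invariant under conjugation, and zero on the identity. For $F\in\mathcal S(E_y)$ the number $\Ch(F)$ depends only on the Chern classes of $F$ and $E_y/F$. So it equals the value of $\theta$ on the projection to a summand of $E_0$ isomorphic to the graded bundle of $F$. Hence $\Ch$ extends to an additive function on $\mathcal C$ with $\Ch(E_y)=0$, and
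\begin{equation}\label{theta}
\theta(\xi)=\sum_i(\lambda_i-\lambda_{i+1})\Ch(F_i)\qquad(\xi\in\fh).
\end{equation}

\subsection{Balanced metrics}\label{balanced}

Let $X\subset\PP(V)$ be a manifold of dimension $n$, where $V=H^0(X,\cL)$ has dimension $N$. A weighted filtration of $V$ induces one on $H^0(X,\cL^p)$ for $p\gg0$. If $\bar w_p$ is the mean weight of the latter and $\bar w_1$ that of $V$, the \emph{Chow weight} of the filtration is $\lim\bar w_p/p-\bar w_1$. Chow semistability (respectively stability) means that all non-trivial filtrations with rational weights have non-negative (respectively positive) Chow weight \cite[Section 2]{Mum}.

An inner product $H$ on $V$, with orthonormal basis $s_i$, gives a Fubini-Study form $\Omega\in c_1(\cL)$. We equip $\End V$ with $\langle A,A'\rangle=N^{-1}\Tr(AA'^*)$ and the resulting norm $\|A\|$. Define a hermitian operator $\sM(H)$ by
$$\langle\sM(H),A\rangle=\frac1{\cL^n}\int_Xh_A\,\Omega^n,\qquad h_A=\frac{\sum(As_i,s_i)}{\sum|s_i|^2},$$
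for hermitian $A$. Put $H_A=H(e^{-A}\cdot,\cdot)$ and $\sm(A)=e^{-A/2}\sM(H_A)e^{A/2}$. Finally, for any $A\in\End V$ put
$$\mathcal Q(A)=\frac1{\cL^n}\int_X\frac{\dist(\ev_z\circ A,\hat T_z)^2}{|\ev_z|^2}\,\Omega^n,$$
where $\ev_z\colon V\to\cL_z$ is evaluation and $\hat T_z$ is the space of maps $V\to\cL_z$ that depend only on the $1$-jet at $z$. The integrand is the squared length of the normal part of the vector field generated by $A$. We use the following results of \cite{Zh,Luo,PS}; for (c) see also \cite{D2}.

\begin{theorem}\label{git}
\begin{enumerate}
\item[(a)] $X$ is Chow polystable if and only if $\sM(H)=\Id$ for some $H$. It is Chow stable if and only if in addition its stabiliser in $SL(V)$ is finite.
\item[(b)] For hermitian $A$ one has $\frac{d}{dt}\big|_{t=0}\langle\sm(tA),A\rangle=\mathcal Q(A)$.
\item[(c)] If $A$ is hermitian with rational eigenvalues, then $\langle\sM(H)-\Id,A\rangle$ is at most the Chow weight of the filtration $V^{\ge\lambda}=\bigoplus_{\lambda'\ge\lambda}\ker(A-\lambda')$.
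\end{enumerate}
\end{theorem}

We apply this to $X=\PP(E_y)$, $\cL=\cL_{m,k}$ and $V=V_y=H^0(B,W_y\otimes L^k)$. A weighted filtration of $E_y$ by subbundles $F_i\in\mathcal S(E_y)$ filters $W_y$ and hence $V$. The graded pieces of $W_y$ are summands of successive extensions of the finitely many bundles $Q_{i_1}\otimes\dots\otimes Q_{i_m}$. So for $k$ larger than a uniform bound their twists by $L^k$ are very ample and have no higher cohomology. The limit of $X$ under the corresponding one-parameter subgroup is then $\PP(\bigoplus F_i/F_{i-1})$, embedded by its complete linear series, and the Chow weight is the right hand side of \eqref{theta}.

\subsection{Density of States Expansion}

We need the expansion in the following uniform form \cite[Theorems 1.1 and 1.3]{DLM}. Here $\Theta$ denotes curvature and $S=\Lambda_\omega\mathrm{Ric}(\omega)$, with $\mathrm{Ric}(\omega)\in c_1(B)$.

\begin{theorem}[Dai-Liu-Ma]\label{dlm}
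Let $s_i$ be an $L^2$-orthonormal basis of $H^0(W\otimes L^k)$, taken with respect to hermitian metrics on $W$ and $L$ and the volume form $\omega^b/b!$, where $\omega=c_1(h_L)>0$. There is an expansion in $C^\infty$
$$\sB:=k^{-b}\sum s_i\otimes s_i^*\sim\Id+k^{-1}\Big(\tfrac{\sqrt{-1}}{2\pi}\Lambda_\omega\Theta_W+\tfrac S2\Big)+\cdots$$
whose coefficients are polynomials in the curvatures and their derivatives. It is uniform when the metrics and connections range over a $C^\infty$-bounded set, with the metrics bounded below.
\end{theorem}

Differentiate the definition of $\sB$ up to four times, using $\nabla_{\bar l}s_i=0$ and $\nabla_{\bar l}\nabla_js_i=-\Theta_{j\bar l}s_i$, where $\Theta_{j\bar l}=2\pi k\delta_{jl}+O(1)$ in a unitary frame. For linear maps $\eta_0,\dots,\eta_b$ from a fibre of $W$ to a hermitian space this gives
\begin{equation}\label{jets}
\begin{gathered}
k^{-b}\sum_i\Big|\eta_0s_i+\sum_{j\ge1}\eta_j\nabla_js_i\Big|^2\asymp|\eta_0|^2+k\sum_{j\ge1}|\eta_j|^2,\\
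k^{-b}\sum_i|\nabla_j\nabla_ls_i|^2\le Ck^2,
\end{gathered}
\end{equation}
where $\asymp$ means equality up to uniformly bounded factors. We also use H\"ormander's estimate: if $W$ has bounded curvature, a smooth section $s$ of $W\otimes L^k$ lies within $L^2$ distance $Ck^{-1/2}\|\db s\|$ of a holomorphic one.

\section{Construction of balanced metrics}\label{construction}

Unless stated otherwise, norms of sections are those defined by $h$, $h_L$ and $\omega$.

\subsection{From metrics on the bundle to the moment map}

The bundle of hermitian endomorphisms of $W$ splits orthogonally as $\RR\oplus\fp\oplus\fq$, where $\fp$ consists of those induced by trace-free hermitian endomorphisms of $E$. Take a real function $\phi$ with $\omega_\phi:=c_1(h_Le^{-\phi})\ge\omega/2$, and sections $\Phi$ of $\fp$ and $v$ of $\fq$. Define an inner product on $V_y$ by
$$H(s,s')=(\gamma s,\gamma s')_{L^2},\qquad\gamma=e^ve^\Phi e^{-k\phi/2}(\omega_\phi^b/\omega^b)^{1/2}.$$
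For an endomorphism $u$ of $W$ define $T_u\in\End V_y$ by $H(T_us,s')=(u\gamma s,\gamma s')_{L^2}$. The next lemma is a variant of Seyyedali's expansion \cite[Theorems 1.3 and 1.4]{S2}.

\begin{lemma}\label{symbol}
We have $\sM(H)=a_kT_\sigma$, where $a_k=1+O(k^{-1})$ is a topological constant and $\sigma$ is hermitian. There is an expansion
$$\sigma\sim\sigma_0(v)+k^{-1}\sigma_1(y,\phi,\Phi,v)+k^{-2}\sigma_2(y,\phi,\Phi,v)+\cdots,$$
uniform on $C^\infty$-bounded sets, in which each $\sigma_j$ is a smooth function of finitely many derivatives of its arguments. Moreover:
\begin{enumerate}
\item[(a)] $\sigma_0(v)$ involves no derivatives, $\sigma_0(0)=\Id$, and its linearisation $\mathcal H$ at $0$ is an automorphism of $\fq$.
\item[(b)] Let $K$ be $\frac{\sqrt{-1}}{2\pi}\Lambda_{\omega_\phi}$ of the curvature of $(e^\Phi\circ\db_y\circ e^{-\Phi},h)$, and let $K^0$ be its trace-free part. Then
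$$\sigma_1(y,\phi,\Phi,0)=-\frac r{m+r}K^0-\frac{S(\omega_\phi)}2.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g=h(e^ve^\Phi\cdot,e^ve^\Phi\cdot)$. Then $H$ is the $L^2$ inner product of $g$, $h_Le^{-\phi}$ and $\omega_\phi$. Let $\sB$ be the corresponding endomorphism in Theorem \ref{dlm}, put $g'=g(\sB^{-1}\cdot,\cdot)$, and let $\hat g'$ be the quotient metric on $\cO(m)$. The Fubini-Study metric of $H$ is $k^{-b}\hat g'\otimes h_L^ke^{-k\phi}$. Therefore
$$\int_X|s|^2_{FS}\frac{\Omega^n}{n!}=\sum_{j=0}^bk^{-j}\int_B\pi_*\Big(|s|^2\frac{c_1(\hat g')^{r-1+j}}{(r-1+j)!}\Big)\frac{\omega_\phi^{b-j}}{(b-j)!},$$
where $|s|$ is taken with respect to $\hat g'\otimes h_L^ke^{-k\phi}$. The left hand side is a topological multiple of $H(\sM(H)s,s)$. We define $\sigma$ by equating the integrand on the right with $\frac{m^{r-1}}{(r-1)!\,d}(\sigma\gamma s,\gamma s)\frac{\omega^b}{b!}$. The expansion then follows from Theorem \ref{dlm}, and $a_k$ is determined by $\Tr\sM(H)=N$.

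At a point $x$, the leading term $\sigma_0$ is the operator $\sm(-2v)$ of the Veronese variety $\PP(E_x)\subset\PP(W_x)$, since $e^\Phi$ preserves this variety. Schur's lemma gives $\sigma_0(0)=\Id$. By Theorem \ref{git}(b) the linearisation, which is symmetric, has as kernel the hermitian endomorphisms whose vector fields are tangent to the Veronese variety. These form $\RR\oplus\fp$, which proves (a).

Now let $v=0$. Up to $O(k^{-2})$ the metric $g'$ is induced by a metric on $E$, so the term $j=0$ contributes $\Id-k^{-1}(K+S/2)$. Choose a unitary basis $\epsilon_i$ of $E_x$ in which $K$ is diagonal with entries $K_i$. The functions $t_i=|\epsilon_i|^2$ on the fibre are uniformly distributed on the simplex $\sum t_i=1$. To leading order the term $j=1$ is the term $j=0$ with the extra factor $k^{-1}m\sum K_it_i$. The monomials $\epsilon^\beta$ remain orthogonal, and $\int t_it^\beta/\int t^\beta=(\beta_i+1)/(m+r)$. So this term contributes $k^{-1}\frac m{m+r}(K+\Tr_EK)$. As $K=K^0+\frac mr\Tr_EK$ on $W$, adding the two contributions gives (b).
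\end{proof}

\subsection{Perturbation Argument}

Fix $R>0$ and let $Y_k=\{y\in Y:|y|\le Rk^{-1/2}\}$. From now on we apply Lemma \ref{symbol} to $y\in Y_k$ and to triples $(k^{-1}\phi,k^{-1}\Phi,k^{-2}v)$, where $\mathbf u=(\phi,\Phi,v)$ lies in a $C^\infty$-bounded set. Implied constants may depend on $R$ but not on $k$ or $y$.

\begin{proposition}\label{formal}
There are $\kappa>0$ and $\nu_0\in\fh$, independent of $R$, with the following property. Given $q$, for $k\gg0$ and $y\in Y_k$ one can choose $\mathbf u$, bounded in $C^\infty$ and continuous in $y$, so that
$$\sigma=a\,\Id+k^{-2}\nu'+O(k^{-q})$$
with $a\in\RR$, $\nu'\in\fh$ and $\nu'=\kappa k\Psi(y)+\nu_0+O(k^{-1/2})$.
\end{proposition}

\begin{proof}
Suppose first that $\mathbf u=0$. Since $\db_0^*y=0$, the K\"ahler identities show that $K$ has no term linear in $y$. So $K^0$ is a positive multiple of $\sum[y_j,y_j^*]$, where the $y_j$ are the components of $y$ in a unitary frame. Thus $\sigma_1(y,0,0,0)=-S/2+\Xi(y)$, where $S$ is constant and $\Xi(y)$ is a section of $\fp$ quadratic in $y$. As $\Tr(\xi[y_j,y_j^*])=\Tr([\xi,y_j]y_j^*)$, the $L^2$ projection of $\Xi(y)$ to $\fh$ is $\kappa\Psi(y)$ for a constant $\kappa>0$.

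For general $\mathbf u$, truncate the expansion after $\sigma_q$ and apply Taylor's formula. We obtain
\begin{gather*}
\sigma=\Big(1-\frac S{2k}\Big)\Id+k^{-2}\big(\mathcal D\mathbf u+\zeta(\mathbf u)\big)+O(k^{-q}),\\
\zeta(\mathbf u)=k\,\Xi(y)+\sigma_2(0)+k^{-1/2}\mathcal R(\mathbf u).
\end{gather*}
Here $\mathcal R$ is a nonlinear differential operator of finite order, continuous in $y$. On $C^\infty$-bounded sets it is bounded, and Lipschitz with a finite loss of derivatives, uniformly in $k$ and $y$. In the splitting $\RR\oplus\fp\oplus\fq$,
$$\mathcal D\mathbf u=(\mathbb L\phi,\ \Delta\Phi+P\phi,\ \mathcal Hv),$$
where $P$ is a linear differential operator, and $\mathbb L$ and $\Delta$ are non-zero multiples of the Lichnerowicz operator and of the Laplacian of $\End E_0$.

The kernel of $\mathbb L$ consists of the constants, because $\Aut(B,L)/\CC^*$ is discrete, and the kernel of $\Delta$ on $\fp$ is $\fh$. Solving for $\phi$ and then for $\Phi$, we can write every hermitian $\zeta$ as
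$$\zeta=\mathcal D\mathcal G\zeta+\text{constant}+\mathcal P\zeta,\qquad\mathcal P\zeta\in\fh,$$
with $\mathcal G$ and $\mathcal P$ linear and continuous in $C^\infty$. On sections of $\fp$ the map $\mathcal P$ is the $L^2$ projection.

Set $\mathbf u_0=0$ and $\mathbf u_{j+1}=-\mathcal G\zeta(\mathbf u_j)$. By induction each $\mathbf u_j$ is bounded and $\zeta(\mathbf u_{j+1})-\zeta(\mathbf u_j)=O(k^{-(j+1)/2})$ in $C^\infty$. Hence $\mathbf u=\mathbf u_{2q+1}$ has the required property, with $\nu'=\mathcal P\zeta(\mathbf u_{2q})$ and $\nu_0=\mathcal P\sigma_2(0)$.
\end{proof}

Let $H$ be the inner product given by this proposition. Observe that $\gamma=f(\Id+O(k^{-1}))$ for a positive function $f$ with $f^{\pm1}$ bounded. So $H$ is uniformly equivalent to the reference $L^2$ inner product. If $\xi\in\fh$ is compatible with $y$, it defines a weighted filtration of $V_y$ as in Section \ref{balanced}, and we let $A_\xi$ be the $H$-hermitian operator with this filtration.

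\begin{lemma}\label{toeplitz}
For parallel endomorphisms $u,u'$ of $S^mE_0$ and $s\in V_y$,
\begin{gather*}
\|T_us-us\|\le Ck^{-1}|u|\,\|s\|,\\
\langle T_u,T_{u'}\rangle=d^{-1}\Tr(uu'^*)+O(k^{-1})|u||u'|.
\end{gather*}
If $\xi\in\fh$ is compatible with $y$ then $\|A_\xi-T_\xi\|_{op}\le Ck^{-1}|\xi|$.
\end{lemma}

\begin{proof}
We have $\db_y(us)=[y,u]s$, so by H\"ormander's estimate $us$ lies within $Ck^{-1}|u|\|s\|$ of $V_y$. Now $\gamma T_us$ is the orthogonal projection of $u\gamma s$ to $\gamma V_y$, and $[u,\gamma]=O(k^{-1})|u|$. This gives the first estimate. The second follows from it, since $\sum\gamma s_i\otimes(\gamma s_i)^*=k^b(\Id+O(k^{-1}))$ for an $H$-orthonormal basis.

Let $u$ be the orthogonal projection to a step $W'$ of the filtration of $W_y$ defined by $\xi$. It is parallel, and $W'$ is holomorphic with bounded curvature. Applying H\"ormander's estimate on $W'$, we see that $us$ lies within $Ck^{-1}\|s\|$ of $V'=H^0(W'\otimes L^k)$. On the other hand $s-us$ is pointwise $h$-orthogonal to $V'$. So the $H$-orthogonal projection of $s$ to $V'$ is $us+O(k^{-1})\|s\|$. The operators $A_\xi$ and $\xi$ are the same linear combination of these two families of projections, which proves the last claim.
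\end{proof}

\subsection{Balanced metrics modulo the obstruction}

Let $\mathcal N$ be the space of hermitian operators on $V_y$ that are orthogonal to $T_\eta$ for all $\eta\in\fg$. As in \cite{PS}, the next estimate rests on a bound for a second fundamental form.

\begin{proposition}\label{hessian}
For $k\gg0$ and $y\in Y_k$ we have $\|A\|^2\le Ck^4\mathcal Q(A)$ for all $A\in\mathcal N$. Moreover the stabiliser of $\PP(E_y)$ in $GL(V_y)$ has Lie algebra $H^0(\End E_y)$.
\end{proposition}

\begin{proof}
Give the holomorphic bundle $\mathcal T=\Hom(V_y,W_y\otimes L^k)$ on $B$ the metric $|a|^2=k^{-b}\sum|a(s_i)|^2$, where $s_i$ is orthonormal for the reference inner product. Let $\mathcal J\subset\mathcal T$ consist of the maps that factor through $1$-jets. Let $\mathcal A\subset\mathcal J$ consist of the maps $\nabla_w+\eta$ with $w\in T^{1,0}B$ and $\eta\in\End E$. By \eqref{jets},
\begin{equation}\label{normA}
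|\nabla_w+\eta|^2\asymp k|w|^2+|\eta|^2.
\end{equation}
Take any $A\in\End V_y$ and put $\delta=\mathcal Q(A)^{1/2}$. The map $s\mapsto(As)(x)$ is a holomorphic section $a$ of $\mathcal T$. Write $a=D+a^\perp$, where $D=\nabla_w+\eta$ is a smooth section of $\mathcal A$ and $a^\perp$ is orthogonal to $\mathcal A$.

We first bound $a^\perp$. For $z\in\PP(E_x)$ let $q_z\colon W_x\to\cO(m)_z$ be the quotient map, so that $\hat T_z=q_z\mathcal A_x$. The normalised measure $\Omega^n$ is uniformly equivalent to the product of $\omega^b$ and the Fubini-Study measure on the fibres, and $|\ev_z|^2\asymp k^b$. Hence
$$\delta^2\asymp\int_B\int_{\PP(E_x)}\dist(q_za,q_z\mathcal A_x)^2,$$
where the norm on functionals also includes the factor $k^{-b}$. Split $a=a'+a''$ with $a'\in\mathcal J$ and $a''\perp\mathcal J$. The integrand is $|q_za''|^2+\dist(q_za',q_z\mathcal A_x)^2$, and the first term integrates over the fibre to a multiple of $|a''|^2$.

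For the second term write $a'=\eta_0+\sum\eta_j\nabla_j$ and replace the norms by the unweighted ones $|\eta_0|^2+\sum|\eta_j|^2$. By \eqref{jets} this costs a factor of at most $Ck$. The fibre integral becomes a fixed quadratic form on $\End(S^m\CC^r)^{b+1}$. It vanishes exactly when each $\eta_j$, $j\ge1$, fixes the Veronese variety pointwise and $\eta_0$ is tangent to it, that is, when $a'\in\mathcal A_x$. We conclude that
\begin{equation}\label{normal}
\|a^\perp\|_{L^2}\le Ck^{1/2}\delta.
\end{equation}

Next, commuting derivatives gives
$$\db D=\nabla_{\db w}+\rho,\qquad\rho=\db_y\eta-\iota_w\Big(\Theta_{E_y}+\frac km\Theta_L\Big),$$
so $\db D$ takes values in $\mathcal A$. Let $D'=\nabla_{w'}+\eta'$ be a local section of $\mathcal A$ with $w'$ and $\eta'$ covariantly constant at $x$. Differentiating $(a^\perp,D')=0$ and using $\db a=0$, we find $(\nabla_{\bar j}D,D')=(a^\perp,\nabla_jD')$. By \eqref{jets}, $|\nabla_jD'|\le Ck^{1/2}|D'|$ at $x$. So $|\db D|\le Ck^{1/2}|a^\perp|$, and \eqref{normA} and \eqref{normal} give
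\begin{equation}\label{dbarD}
\|\db w\|+\|\rho\|\le Ck\delta.
\end{equation}

As $\Aut(B,L)/\CC^*$ is discrete, the only holomorphic sections of the Atiyah bundle of $L$ are the constants. The Poincar\'e inequality for this bundle says that
$$\|w\|\le C\big(\|\db w\|+\|\db\psi-\iota_w\Theta_L\|\big)$$
for every function $\psi$. Take $\psi=\frac m{kr}\Tr_E\eta$. By the trace of \eqref{dbarD}, the right hand side is at most $Ck\delta+Ck^{-1}\|w\|$. Hence
$$\|w\|\le Ck\delta,\qquad\|\db_y\eta\|\le Ck^2\delta.$$
When $\delta=0$ this shows that $A$ comes from $H^0(\End E_y)$, which proves the claim about the stabiliser.

Let $\bar\eta$ be the $L^2$ projection of $\eta$ to $\fg$. Then
$$\|\eta-\bar\eta\|\le C\|\db_0\eta\|\le Ck^2\delta+Ck^{-1/2}\|\eta\|.$$
Collecting the estimates, $\|a-\bar\eta\|_{L^2}\le Ck^2\delta+Ck^{-1/2}|\bar\eta|$. Since $N\asymp k^b$, Lemma \ref{toeplitz} turns this into
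$$\|A-T_{\bar\eta}\|\le Ck^2\delta+Ck^{-1/2}\|T_{\bar\eta}\|.$$
If $A\in\mathcal N$, the square of the left hand side is $\|A\|^2+\|T_{\bar\eta}\|^2$, and the proposition follows.
\end{proof}

We now fix $R$ so that $\kappa c_0R^2>|\nu_0|+1$, and take $q=2b+10$.

\begin{proposition}\label{reduction}
For $k\gg0$ there is a continuous map $\nu\colon Y_k\to\fh$ such that:
\begin{enumerate}
\item[(a)] if $\nu(y)=0$ then $(\PP(E_y),\cL_{m,k})$ is Chow polystable;
\item[(b)] if $|y|=Rk^{-1/2}$ then $\langle\nu(y),\Psi(y)\rangle>0$;
\item[(c)] if $\nu(y)\ne0$, and $\xi\in\fh$ is compatible with $y$, has rational eigenvalues and is within distance $1/2$ of $\nu(y)/|\nu(y)|$, then $\theta(\xi)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Pi$ be the orthogonal projection to $\mathcal N$. We solve $\Pi\sm(A)=0$ for $A\in\mathcal N$. Proposition \ref{formal} gives $\|\Pi\sm(0)\|\le Ck^{-q}$. By Theorem \ref{git}(b) and Proposition \ref{hessian}, the derivative of $\Pi\sm$ at $0$ has an inverse of norm at most $Ck^4$.

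The number $\langle\sm(A),A'\rangle$ is the normalised integral over $X$ of the pull-back of $h_{A'}\Omega^n$ by the projective transformation $e^{A/2}$. For $\|A\|_{op}\le1$, the first two derivatives of this form with respect to $A$ are bounded pointwise by the product of the operator norms of the matrices involved, times a constant depending only on $n$. Since $\|\cdot\|_{op}\le N^{1/2}\|\cdot\|$, we get $\|d\sm\|\le Ck^b$ and $\|d^2\sm\|\le Ck^{2b}$ there.

The contraction principle now gives a unique solution with $\|A\|\le k^{-2b-5}$, and it satisfies $\|A\|\le Ck^{-2b-6}$. For fixed $k$ the spaces $V_y$ are kernels of elliptic operators and have constant dimension, so they vary continuously with $y$. Hence so does $A$.

By Lemma \ref{toeplitz} there are unique $a'\in\RR$ and $\nu=\nu(y)\in\fh$ with $\sm(A)=a'\Id+k^{-2}T_\nu$. As $\Tr\sm(A)=N$, we have
$$\sm(A)-\Id=k^{-2}\big(T_\nu-\langle T_\nu,\Id\rangle\Id\big),\qquad\langle T_\nu,\Id\rangle=O(k^{-1})|\nu|.$$
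Theorem \ref{git}(a) gives (a). Since $\|\sm(A)-\sm(0)\|=O(k^{-3})$,
$$\nu(y)=\kappa k\Psi(y)+\nu_0+O(k^{-1/2}),$$
and (b) follows from \eqref{null} and the choice of $R$.

For (c), identify $(V_y,H_A)$ with $(V_y,H)$ by the isometry $e^{-A/2}=\Id+O(k^{-1})$. The $H_A$-hermitian operator of the filtration defined by $\xi$ becomes $A_\xi+O(k^{-1})=T_\xi+O(k^{-1})$. The Chow weight of this filtration is $\theta(\xi)$, so Theorem \ref{git}(c) and Lemma \ref{toeplitz} give
\[\theta(\xi)\ge k^{-2}\big(\langle\nu,\xi\rangle-Ck^{-1}|\nu|\big)>0.\qedhere\]
\end{proof}

\subsection{Removing the obstruction}

\begin{proposition}\label{degree}
Let $k$ be as in Proposition \ref{reduction}, and suppose $\Ch(F)\ge0$ for all $F\in\mathcal S(E)$. Then $\nu$ has a zero $y_\infty\in Y_k$ which is a limit of points $y_j\in Y_k$ with $E_{y_j}\cong E$.
\end{proposition}

\begin{proof}
Choose $y_0$ in the orbit of $\alpha$ with $|y_0|<Rk^{-1/2}$. Put $y(\xi)=e^{-\xi}y_0e^\xi$ and $U=\{\xi\in\fh:|y(\xi)|<Rk^{-1/2}\}$. For $t>0$ and $s\in[0,1]$ consider the equation
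$$s\,\nu(y(\xi))+t\xi=0,\qquad\xi\in\overline U.$$
Its solutions satisfy $|\xi|\le t^{-1}\sup|\nu|$. None lies on $\partial U$. To see this, note that $\tau\mapsto|y(\tau\xi)|^2$ is convex, and for $\xi\in\partial U$ it is larger at $1$ than at $0$. So $\langle\xi,\Psi(y(\xi))\rangle>0$, and by Proposition \ref{reduction}(b) the left hand side of the equation pairs positively with $\Psi(y(\xi))$. At $s=0$ the Brouwer degree is $1$, so there is a solution for $s=1$.

Take solutions $\xi_j$ for a sequence $t_j\to0$. After passing to a subsequence, $y_j=y(\xi_j)$ converges to some $y_\infty\in Y_k$. Suppose that $\nu(y_\infty)\neq0$, and let $\hat\nu=\nu(y_\infty)/|\nu(y_\infty)|$. Then $|\xi_j|\to\infty$ and $\hat\xi_j=\xi_j/|\xi_j|\to-\hat\nu$. By convexity the points $y(\tau\hat\xi_j)$ lie in $Y_k$ for $0\le\tau\le|\xi_j|$. Fix $\tau\ge0$ and let $j\to\infty$ in $y(\tau\hat\xi_j)$ and in $y((|\xi_j|-\tau)\hat\xi_j)$. We find that
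$$e^{\tau\hat\nu}y_0e^{-\tau\hat\nu}\in Y_k\qquad\text{and}\qquad e^{-\tau\hat\nu}y_\infty e^{\tau\hat\nu}\in Y_k.$$
Thus $-\hat\nu$ is compatible with $y_0$, and $\hat\nu$ is compatible with $y_\infty$.

Approximate $\hat\nu$ by an element $\xi\in\fh$ with rational eigenvalues and the same eigenbundles in the same order. Proposition \ref{reduction}(c) at $y_\infty$ gives $\theta(\xi)>0$. But \eqref{theta} and the hypothesis on $E\cong E_{y_0}$ give $\theta(-\xi)\ge0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The number $\Ch(F)$ is the Chow weight of a non-trivial filtration, so the conditions in (i) and (ii) are necessary. This holds for every $E_y$. Suppose that $\PP(E)$ is Chow polystable and $\Ch(F)=0$, and put $G=E/F$. Then the limit $\PP(F\oplus G)$ lies in the orbit of $\PP(E)$. Comparing stabilisers by Proposition \ref{hessian}, we get $h^0(\End E)\ge h^0(\End(F\oplus G))$. On the other hand
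$$h^0(\End E)\le\dim\Hom(G,E)+\dim\Hom(F,E)\le h^0(\End(F\oplus G)),$$
and the second inequality is strict unless $\Id_G$ lifts to $E$. So $F$ is a summand, and the condition in (iii) is necessary.

Conversely, assume the condition in (i). By Propositions \ref{reduction} and \ref{degree}, the Chow point of $\PP(E_{y_\infty})$ is polystable and is a limit of Chow points of $\PP(E)$. Semistability is open, so $\PP(E)$ is Chow semistable.

The objects of $\mathcal C$ with $\Ch=0$, all of whose subobjects have $\Ch\ge0$, form an abelian subcategory $\mathcal C_0$, by additivity as in \cite{Ki}. It contains $E$, and it contains $E_{y_\infty}$ by the first part of the proof. Under the condition in (iii) we have $E=\bigoplus P_i^{\oplus n_i}$ with distinct simple objects $P_i$ of $\mathcal C_0$. Semicontinuity gives $\dim\Hom(P_i,E_{y_\infty})\ge n_i$. Since the $P_i$ are simple, the evaluation map
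$$\bigoplus P_i\otimes\Hom(P_i,E_{y_\infty})\to E_{y_\infty}$$
is injective, with cokernel in $\mathcal C_0$. Comparing ranks shows $E\cong E_{y_\infty}$, so $\PP(E)$ is Chow polystable.

Under the condition in (ii), $E$ is itself simple in $\mathcal C_0$, so $H^0(\End E)=\CC$. By Proposition \ref{hessian} the stabiliser in $SL(V)$ is finite, and $\PP(E)$ is Chow stable.
\end{proof}

\section{Computation of the Chow weight}

Now let $B$ be a surface and $E$ any bundle of rank $2$. For an invertible subsheaf $F\subset E$ set $\delta=c_1(E)-2c_1(F)$, $\ell=c_2(E\otimes F^{-1})$ and
$$\Delta_m=2m\,\delta\cdot c_1(E)+(m+2)\,\delta\cdot c_1(B)-(3m+2)\ell.$$
When $F$ is a subbundle, $\ell=0$ and this agrees with Theorem \ref{surface}. We write $t=1/m$ and consider the polarisation $\cL_{m,mk}$, allowing $k\in\frac1m\mathbb Z$. By Riemann-Roch,
$$\chi(S^mE\otimes L^{mk})=(m+1)m^2P(t,k),$$
where $P(t,k)=\frac12k^2L^2+O(k)$ is a polynomial in $t$ and $k$.

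\begin{proposition}\label{weight}
As $k\to\infty$ we have, uniformly in $m$,
$$\Ch_{m,mk}(F)=\frac{\delta\cdot L}{3kL^2}+O(k^{-2}).$$
If $\delta\cdot L=0$ then $\frac12\chi(E\otimes L^k)-\chi(F\otimes L^k)=\Delta_2/16$ and, uniformly in $m$,
$$\Ch_{m,mk}(F)=\frac{\Delta_m}{12mk^2L^2}+O(k^{-3}).$$
Finally, if $I$ is an ideal sheaf of finite colength, then for $k\gg0$ and all $m$ we have $\Ch_{m,mk}(IF)\ge\Ch_{m,mk}(F)$.
\end{proposition}

\begin{proof}
Let $\chi_j$ be the Euler characteristic of the $j$-th graded piece of the filtration $F^jS^{m-j}E\otimes L^{mk}$. Put $x=j-m/2$ and $D_j=mkL+\frac m2c_1(E)-x\delta$. Riemann-Roch gives
$$\chi_j=\tfrac12D_j\cdot(D_j+c_1(B))+\chi(\cO_B)-\ell\binom{m-j+1}2.$$
The part of $\chi_j$ that is odd in $x$ is
$$-\frac x2\big(2mk\,\delta\cdot L+m\,\delta\cdot c_1(E)+\delta\cdot c_1(B)-(m+1)\ell\big).$$
Taking $m=1$ gives the claim about Hilbert polynomials. The mean of $x^2$ over $0\le j\le m$ is $m(m+2)/12$, so $w_F(m,mk)=\sum j\chi_j/\sum\chi_j$ equals $mf(t,k)$, where
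$$f(t,k)=\frac12-\frac{(1+2t)\big(2k\,\delta\cdot L+\delta\cdot c_1(E)+t\,\delta\cdot c_1(B)-(1+t)\ell\big)}{24P(t,k)}.$$
Thus $\Ch_{m,mk}(F)=(f(0,k)-f(t,k))/t$. This is a smooth function of $(t,1/k)$ near $[0,1]\times\{0\}$, and expanding it in $1/k$ gives both formulae.

Replacing $F$ by $IF$ lowers the numerator of $w_F$ by $\sum_j(m-j+1)\,\mathrm{length}(\cO/I^j)$. Let $e$ be the total multiplicity of $I$. Lech's inequality \cite{Le} says that $\mathrm{length}(\cO/I^j)\ge ej^2/2$, and the two sides agree to leading order as $j\to\infty$. Since $\sum_j(m-j+1)j^2=m(m+1)^2(m+2)/12$,
$$\Ch_{m,mk}(IF)-\Ch_{m,mk}(F)\ge\frac e{24t}\Big(\frac{(1+t)(1+2t)}{P(t,k)}-\frac1{P(0,k)}\Big).$$
This is non-negative for $k\gg0$, uniformly in $t\in(0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surface}]
An invertible subsheaf of $E$ either lies in $F$ or injects into $G$. In the second case it has smaller slope than $E$, since otherwise it would split the extension. So $\mathcal S(E)=\{F\}$, and $F$ alone decides Gieseker stability. Now apply Theorem \ref{main} and Proposition \ref{weight}. The examples are given in Section \ref{ex1}.
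\end{proof}

\section{Examples}

Let $B=C_1\times C_2$, where $C_i$ is a curve of genus $g_i\ge2$. Write $\cO(a_1,a_2)=\cO(a_1p_1)\boxtimes\cO(a_2p_2)$ for fixed points $p_i\in C_i$, and take $L=\cO(1,1)$, so that $L^2=2$. The group $\Aut(B)$ is finite, and $c_1(L)$ contains a product of metrics of constant curvature.

\subsection{Extensions of line bundles}\label{ex1}

Let $F=\cO(0,a+1)$ and $G=\cO(1,a)$. The group $H^1(F\otimes G^{-1})$ contains $H^1(C_1,\cO(-p_1))\otimes H^0(C_2,\cO(p_2))\neq0$, so there is a non-split extension $E$ of $G$ by $F$. We have $\delta\cdot L=0$, $\delta\cdot c_1(E)=2a$ and $\delta\cdot c_1(B)=2(g_1-g_2)$. Choosing $(a,g_1-g_2)=\pm(-2M-5,4M+2)$ gives
$$\Delta_m=\pm8(2M+1-2m).$$
These are the examples promised in Theorem \ref{surface}, and the case $M=1$ gives its last assertion.

A counterexample to \cite[Theorem 1]{KR} can also be checked by hand, without Section \ref{construction}. Take $g_1=2$, $g_2=5$ and $a=4$. Then $\chi(F\otimes L^k)=k^2-1$ and $\chi(G\otimes L^k)=k^2$, so $E$ is Gieseker stable. However
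$$\Ch_{1,k}(F)=\frac1{2(2k^2-1)}-\frac2{6k^2+30k+13},$$
which is negative for $k\ge16$.

\begin{remark}
The argument in \cite{KR} needs a Poincar\'e inequality on $\End E$ that is uniform along Leung's almost Hermitian-Einstein metrics. For these metrics the Chern-Weil formula shows that the projection $\pi_F$ to a subbundle $F\in\mathcal S(E)$ has $\|\db\pi_F\|^2=O(k^{-1})$, so no such inequality holds.

The application in \cite{KR}, that a smooth Chow stable variety need not be asymptotically Chow stable, remains true. Take the upper sign above. Then $(\PP(E),\cL_k)$ is Chow stable for $k\gg0$, while $(\PP(E),\cL_k^m)$ is Chow unstable for all $m>M$.
\end{remark}

\subsection{A bundle with a singular Jordan-H\"older quotient}

\begin{proof}[Proof of Theorem \ref{singular}]
Let $c$ be a large even integer, and take $g_1=2+c^2/2$ and $g_2=2$. Put $F=\cO(0,5+c^2/2)$ and $G=F\otimes\cO(4,-4)$. Let $x_1,x_2$ be local coordinates at a point with maximal ideal $\fm$, and let $Z$ be the subscheme $x_1^{2c}=x_2^{2c}=0$. Since $H^1(C_2,\cO(4p_2))=0$, we have $H^2(F\otimes G^{-1})=0$. The Serre construction \cite[Chapter 2]{Fr} therefore gives a locally free extension
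$$0\to F\to E\to G\otimes I_Z\to0,$$
in which the map $F\to E$ is locally $(x_1^{2c},x_2^{2c})$. Here
$$\ell=4c^2,\qquad\delta\cdot L=0,\qquad\delta\cdot c_1(B)=\ell,\qquad\delta\cdot c_1(E)=\ell+8.$$
So $\Delta_m=16m$ and $\Ch_{m,mk}(F)=\frac2{3k^2}+O(k^{-3})$.

Every subsheaf of rank $1$ is $IF'$, with $F'\subset E$ invertible and $I$ of finite colength. As $\Hom(G,G\otimes I_Z)=0$, either $F'=F$ or $F'$ has smaller slope than $E$. Proposition \ref{weight} now shows that $E$ is Gieseker stable and satisfies (i).

For (ii) we use a finer filtration. For $1\le w\le3cm$ put $j=\lceil w/3c\rceil$ and
$$\mathcal W^w_m=F^jS^{m-j}E\cap\fm^wS^mE=\fm^{\max(w-2cj,0)}F^jS^{m-j}E.$$
The second equality holds because the $\fm$-adic order is a valuation on $\bigoplus S^mE$, and a generator of $F$ has order $2c$. The first description shows that the filtration is multiplicative. The second shows that it is generated in degree $m=1$.

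The cohomology of $\fm^iF^jS^{m-j}E\otimes L^{mk}$ is that of a line bundle on the pull-back of $\PP(E)$ to the blow-up of $B$ at $\fm$. For $0\le i\le cj$ and $j\le m$, this line bundle minus the canonical class is ample once $k$ exceeds a bound independent of $m$. By Kodaira vanishing we may thus count sections by Euler characteristics.

Set $\varphi(u)=\binom{u+2}3$ for $u\ge0$ and $\varphi(u)=0$ for $u<0$, so that $\varphi(u)=\sum_{i=1}^u\mathrm{length}(\cO/\fm^i)$. The mean weight of the induced filtration of $H^0(\cL_k^m)$ is
$$3c\,w_F(m,mk)-\frac{\Lambda(m)}{(m+1)m^2P(t,k)},$$
where
$$\Lambda(m)=\sum_{j=1}^m(m-j+1)\big(\varphi(cj)-\varphi(cj-3c)\big)=\Sigma(m)+\Sigma(m-1)+\Sigma(m-2)$$
and $\Sigma(l)=\sum_{j=1}^l\varphi(cj)$. For $l\ge-1$, $\Sigma(l)$ is a polynomial in $l$, equal to $c^3l^2(l+1)^2/24$ plus a cubic with coefficients $O(c^2)$. Hence $\Lambda(m)=m^4\lambda(t)$ for a polynomial
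$$\lambda(t)=\frac{c^3}{24}(3-6t+15t^2-12t^3+4t^4)+O(c^2)\,t.$$
By multiplicativity, the filtration of $H^0(\cL_k^{pm})$ induced from $H^0(\cL_k^m)$ is contained in the one we have defined. So the Chow weight of our filtration of $H^0(\cL_k^m)$ is at most
\begin{align*}
&3c\Ch_{m,mk}(F)+\frac1t\Big(\frac{\lambda(t)}{(1+t)P(t,k)}-\frac{\lambda(0)}{P(0,k)}\Big)\\
&\qquad=\frac1{k^2}\Big(2c-\frac{c^3(9-15t+12t^2-4t^3)}{24(1+t)}+O(c^2)\Big)+O(k^{-3}),
\end{align*}
where, for fixed $c$, the last error is uniform in $m$. For $0\le t\le1$,
$$9-15t+12t^2-4t^3=2+(1-t)(7-8t+4t^2)\ge1+t.$$
So if $c$ is large, the coefficient of $k^{-2}$ is at most $-1$ for every $m$. For $k\gg0$ the pair $(\PP(E),\cL_k^m)$ is therefore Chow unstable for all $m\ge1$.

Finally, for $k\gg0$ the sheaves $\mathcal W_1^w\otimes L^k$ are globally generated. The filtration of $\bigoplus H^0(\cL_k^m)$ is then finitely generated and defines a test configuration. Its Futaki invariant is a positive multiple of the limit as $t\to0$ of the upper bound above, which is negative. Hence $(\PP(E),\cL_k)$ is K-unstable, and by \cite{D2} the class $c_1(\cL_k)$ contains no cscK metric.
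\end{proof}

\end{document}
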